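\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\struct}{Struct}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\hK}{\widehat K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

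\begin{document}

\title{The Stable Range of Odd Differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odd differential $K$-theory can be described by structured $\Omega$ vector bundles or by maps to unitary groups, provided that the rank is allowed to grow. We determine how much rank is needed on a manifold of dimension $m$, compact or not. Isomorphism classes of structured $\Omega$ bundles of a single rank $n$ are in bijection with odd differential $K$-theory when $2n>m$, and this range is optimal. For maps to $U(n)$ the answer is exponential: on every manifold of dimension $m\geq 2$, the least $n$ that represents all classes lies between $2^{m/2-1}$ and $(1+C/m)\,2^{m/2-1}$, where $C$ is an absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\renewcommand{\theequation}{\emph{i}.\arabic{equation}}
\section*{Introduction}

Differential $K$-theory, as constructed by Hopkins and Singer \cite{HS} and characterised by Bunke and Schick \cite{BS}, records a $K$-theory class together with a differential form representing its Chern character. Simons and Sullivan \cite{SS} found that in even degree the form need not be supplied separately, because vector bundles with connection already carry enough information. There are two analogous descriptions in odd degree. Tradler, Wilson and Zeinalian \cite{TWZ1} use maps to the stable unitary group, while Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} use structured $\Omega$ vector bundles. The main results of \cite{HMSV} are that both constructions, the \emph{TWZ model} and the \emph{$\Omega$ model}, give the odd differential $K$-theory $\hK^{-1}(M)$ of a compact manifold $M$. A second proof for the TWZ model appeared in \cite{TWZ2}, and Schlarmann \cite{Sch} has given a related model using infinite-dimensional classifying spaces.

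These results place no bound on the rank of a cocycle. In topology there is a familiar bound, since $K^{-1}(M)=[M,U(n)]$ whenever $2n>m=\dim M$. In this paper we find the corresponding ranges for the two models of \cite{HMSV}, and we also remove the assumption that $M$ is compact.

For the $\Omega$ model the range is exactly the topological one. Theorem \ref{thm:omega} shows that if $2n>m$, each class in $\hK^{-1}(M)$ is represented by a structured $\Omega$ bundle of rank $n$, unique up to isomorphism. Neither stabilisation nor group completion is required.

The TWZ model behaves quite differently. Let $N(M)$ be the least $n$ such that every class in $\hK^{-1}(M)$ is represented by a smooth map $M\to U(n)$. Our main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eqn:main}
2^{m/2-1}\;\leq\; N(M)\;\leq\;\Big(1+\frac Cm\Big)\,2^{m/2-1}
\end{equation}
for every manifold of dimension $m\geq2$, with $C$ an absolute constant. The lower bound is a count of functions: a map to $U(n)$ consists of $n^2$ functions, and a closed odd form depends on $2^{m-2}$. The upper bound says that this local count is asymptotically correct for the global smooth problem. We do not determine $N(M)$ exactly (see Remark \ref{rem:exact}).

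The closest earlier results are the realisation lemmas behind the stable models. These are \cite[Proposition 2.6]{SS}, its strengthening by Pingali and Takhtajan \cite{PT}, and the odd versions in \cite[Section 3]{HMSV} and \cite[Corollary 2.7]{TWZ1}. They build a form one monomial at a time by direct sums, and in the last of them the number of summands also depends on the size of the form. The general problem of inducing a closed form by a map was treated by Gromov \cite[Section 3.4.1]{Gr} using Nash's implicit function theorem. His method was applied to Pontrjagin and Chern character forms in large rank by Datta \cite{Da1,Da2}, and to universal integral forms by L\^e \cite{Le}. We know of no earlier determination of the order of growth of $N(M)$.

To prove the upper bound we perturb a rapidly oscillating map into a Grassmannian in $U(n)$. Such a map has vanishing odd Chern character. We require it to be \emph{free}, which is a version of Gromov's regularity condition imposed only on tangent hyperplanes. This halves the number of conditions, and it is enough to make the perturbation problem elliptic. The use of an elliptic equation in place of Nash's iteration is in the spirit of G\"unther's work on isometric embeddings \cite{Gu}. Free maps of nearly minimal rank are obtained from a quiver, whose size is controlled by a theorem of Cooper, Ellis and Kahng on covering codes \cite{CEK}.

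The paper is arranged as follows. Section \ref{S:omega} treats the $\Omega$ model. In Section \ref{S:twz} we set up the TWZ model in fixed rank, prove the lower bound in \eqref{eqn:main}, and realise decomposable forms in small rank. Section \ref{S:free} constructs free maps. In Section \ref{S:forms} we solve the perturbation problem and deduce the upper bound.

\subsection*{Terminology and conventions}
Throughout, $M$ is a second countable smooth manifold of dimension $m$. It may have corners and need not be compact. Maps are smooth, scalar forms are real, bundles are Hermitian and connections are unitary. We take $S^1=\RR/2\pi\ZZ$ with coordinate $\theta$, and place $d\theta$ on the right when integrating over the fibre. The groups $K^{-1}(M)=[M,U]$ and $K^0(M)=[M,\Omega U]$ are the representable ones.

We write $\hK^\bullet$ for Hopkins--Singer differential $K$-theory, which is defined on all manifolds \cite{HS,Bu}. Its curvature $R$, underlying class $I$ and action of forms $a$ satisfy $R\circ a=d$, and the sequence
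\begin{equation}\label{eqn:exact}
K^0(M)\xrightarrow{\;ch\;}\Omega^{even}(M)/\im d\xrightarrow{\;a\;}\hK^{-1}(M)\xrightarrow{\;I\;}K^{-1}(M)\longrightarrow0
\end{equation}
is exact. There is an $S^1$-integration commuting with these maps. A bundle with connection has a class $[E,\nabla]\in\hK^0$, and $[E,\nabla_1]-[E,\nabla_0]=a(\CS(\nabla_0,\nabla_1))$.

The odd Chern character form of $g\colon M\to U(n)$ is
\[
\Ch(g)=\sum_{k\geq0}\frac{c_k}{2k+1}\tr\big((g^{-1}dg)^{2k+1}\big),\qquad c_k=\frac{(-1)^k\,k!}{(2k)!\,(2\pi i)^{k+1}} .
\]
It equals $\CS(d,d+g^{-1}dg)$. Since $U(n)\to U$ is $2n$-connected, we have two standard facts.
\begin{itemize}
\item[(T1)] The map $[M,U(n)]\to K^{-1}(M)$ is onto if $2n\geq m$ and bijective if $2n>m$.
\item[(T2)] If $2n>m$ then $[M,\Omega U(n)]\to K^0(M)$ is onto. Hence every element of $ch(K^0(M))$ is represented by $\int_{S^1}\Ch(u)$ for some $u\colon M\times S^1\to U(n)$. After reparametrising, we may take $u=1$ for $\theta$ outside any prescribed arc.
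\end{itemize}

\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\section{The $\Omega$ model in fixed rank}\label{S:omega}

We work on the finite rank side of the caloron correspondence \cite[Section 1]{HMSV}. There an $\Omega$ vector bundle of rank $n$ over $M$ becomes a rank $n$ bundle $E\to M\times S^1$ with a \emph{framing}, that is, a trivialisation over $M\times\{0\}$. A module connection and Higgs field become a \emph{framed connection}, one that is trivial over $M\times\{0\}$. By clutching, framed bundles of rank $n$ are classified by $[M,U(n)]$.

The \emph{string potential} of two framed connections is
\[
\cS(\nabla_0,\nabla_1)=\int_{S^1}\CS(\nabla_0,\nabla_1)\in\Omega^{even}(M)/\im d .
\]
It is invariant under isomorphisms and satisfies $\cS(\nabla_0,\nabla_2)=\cS(\nabla_0,\nabla_1)+\cS(\nabla_1,\nabla_2)$. A \emph{structured $\Omega$ bundle} is a framed bundle with a class of framed connections under the relation $\cS=0$. Let $\struct_n(M)$ be the set of isomorphism classes of those of rank $n$. The comparison map of \cite[Section 3]{HMSV} gives
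\[
\Phi_n\colon\struct_n(M)\longrightarrow\hK^{-1}(M),\qquad \Phi_n(E,\nabla)=\int_{S^1}\big([E,\nabla]-[\underline\CC^n,d]\big).
\]
The class $I\Phi_n(E,\nabla)$ is the stable class of the framed bundle $E$, and
\begin{equation}\label{eqn:variation}
\Phi_n(E,\nabla_1)-\Phi_n(E,\nabla_0)=a\big(\cS(\nabla_0,\nabla_1)\big).
\end{equation}

Every even form is a string potential already in rank one. The $1$-forms used below are those of \cite[Section 3]{HMSV}, modified so that different monomials occupy different arcs of the circle.

\begin{lemma}\label{lem:rankone}
For every even form $\eta$ on $M$ and every arc $\mathcal A\subset S^1$, there is a $1$-form $\alpha$ on $M\times S^1$, supported in $M\times\mathcal A$, such that
\[
\int_{S^1}\sum_{j\geq0}\frac{1}{(j+1)!}\,\alpha\wedge(d\alpha)^j=\eta\mod\mathrm{exact}.
\]
\end{lemma}

\begin{proof}
The left side is additive on forms supported over disjoint subarcs. An embedding of $M$ in Euclidean space expresses $\eta$ as a finite sum of forms $f\,du_1\wedge\dots\wedge du_{2k}$, so it suffices to treat one of these.

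Let $\rho$ be a non-zero function supported in the interior of the arc. The powers $1,\rho,\dots,\rho^k$ are linearly independent there. We can therefore choose $\chi$, also supported there, with $\int\chi\rho^j\,d\theta=\delta_{jk}$ for $0\leq j\leq k$. Put $\beta=\sum_{l=1}^ku_{2l-1}du_{2l}$ and $\alpha=\rho\beta+\chi f\,d\theta$. The part of $\alpha\wedge(d\alpha)^j$ containing $d\theta$ is
\[
\chi\rho^j\big(f(d\beta)^j+j\,\beta\wedge df\wedge(d\beta)^{j-1}\big)\wedge d\theta .
\]
The form in brackets equals $(j+1)f(d\beta)^j$ modulo exact forms on $M$. Since $(d\beta)^k=k!\,du_1\wedge\dots\wedge du_{2k}$ and $(d\beta)^{k+1}=0$, the result follows.
\end{proof}

\begin{theorem}\label{thm:omega}
Let $n\geq1$.
\begin{enumerate}
\item A class $x\in\hK^{-1}(M)$ lies in the image of $\Phi_n$ if and only if $I(x)$ lies in the image of $[M,U(n)]$.
\item The map $\Phi_n$ is onto if $2n\geq m$ and bijective if $2n>m$.
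\item The map $\Phi_n$ is not onto for $M=S^{2n+1}$ and not injective for $M=S^{2n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a closed arc $\mathcal A$ not containing $0$. A framed bundle $E$ of rank $n$ can be trivialised near $M\times\mathcal A$, and it has a framed connection $\nabla$ equal to $d$ there. Add to $\nabla$ the form $2\pi i\alpha\,\mathrm{diag}(1,0,\dots,0)$, with $\alpha$ as in Lemma \ref{lem:rankone}. The resulting connection $\nabla'$ has $\cS(\nabla,\nabla')=\eta$. By \eqref{eqn:variation} and \eqref{eqn:exact}, the image of $\Phi_n$ contains the whole fibre of $I$ over the class of $E$. This proves (1), and surjectivity in (2) follows from (T1).

Suppose that $2n>m$ and that two structured bundles have the same image. By (T1) we may take them to be $(E,\nabla_0)$ and $(E,\nabla_1)$ for one framed bundle $E$. Then $\cS(\nabla_0,\nabla_1)\in ch(K^0(M))$. By (T2) it equals $-\int_{S^1}\Ch(u)$ for some $u$ that is $1$ outside $M\times\mathcal A$. The trivialisation over $M\times \mathcal A$ makes $u$ a framed automorphism of $E$, and
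\begin{align*}
\cS(\nabla_0,u^*\nabla_1)&=\cS(\nabla_0,\nabla)+\cS(\nabla,u^*\nabla)+\cS(u^*\nabla,u^*\nabla_1)\\
&=\cS(\nabla_0,\nabla_1)+\int_{S^1}\Ch(u)=0 .
\end{align*}
The two structured bundles are therefore isomorphic.

For (3), the Amitsur--Levitzki identity gives $(g^{-1}dg)^{2n}=0$ for every map $g$ to $U(n)$, so $\Ch(g)$ vanishes in degree $2n+1$. Thus a generator of $K^{-1}(S^{2n+1})$ does not come from $U(n)$. On $S^{2n}$, let $v$ be a volume form of integral one, and choose $\nabla'$ on the trivial bundle with $\cS(d,\nabla')=v$. Since $v\in ch(K^0(S^{2n}))$, the connections $d$ and $\nabla'$ have the same image under $\Phi_n$. An isomorphism $u$ between the structured bundles would give $v=\pm\int_{S^1}\Ch(u)$ modulo exact forms, which is impossible in degree $2n$.
\end{proof}

\section{The Tradler--Wilson--Zeinalian model in fixed rank}\label{S:twz}

We now turn to maps into $U(n)$, where there is no circle on which to separate monomials. The Chern--Simons form of a homotopy $g_t\colon M\to U(n)$ is
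\begin{equation}\label{eqn:cs}
\CS(g_t)=\sum_{k\geq0}c_k\int_0^1\tr\big(g_t^{-1}\partial_tg_t\,(g_t^{-1}dg_t)^{2k}\big)\,dt .
\end{equation}
It is additive under block sum and concatenation, and $d\CS(g_t)=\Ch(g_1)-\Ch(g_0)$ \cite[Section 3]{TWZ1}. Let $\mathcal L_n(M)$ be the set of maps $M\to U(n)$ modulo homotopies in $U(n)$ with exact Chern--Simons form.

The isomorphism of \cite[Section 4]{HMSV} assigns a class $e_n\in\hK^{-1}(U(n))$ to the identity map of $U(n)$. We put $\Psi_n(g)=g^*e_n$. By naturality, $R\Psi_n(g)=\Ch(g)$, $I\Psi_n(g)=[g]$ and $\Psi_n(1)=0$, and block sums are sent to sums. The homotopy formula \cite[Lemma 5.1]{BS} reads
\begin{equation}\label{eqn:homotopy}
\Psi_n(g_1)-\Psi_n(g_0)=a\big(\CS(g_t)\big).
\end{equation}
We thus have a map $\Psi_n\colon\mathcal L_n(M)\to\hK^{-1}(M)$, and $N(M)$ is the least $n$ for which it is onto.

\subsection{Injectivity and the lower bound}
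Injectivity holds in the topological range, but surjectivity does not.

\begin{proposition}\label{prop:injective}
If $2n>m$ then $\Psi_n$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\Psi_n(g_0)=\Psi_n(g_1)$. By (T1) there is a homotopy $g_t$ in $U(n)$, and $\CS(g_t)\in ch(K^0(M))$ by \eqref{eqn:homotopy}. By (T2) there is a loop $u_t$ based at $1$ with $\CS(u_t)=-\CS(g_t)$ modulo exact forms. On $M\times S^1$ the form $\Ch(ug_0)$ is cohomologous to $\Ch(u)+\Ch(g_0)$, so $\CS(u_tg_0)=\CS(u_t)$ modulo exact forms. The loop $u_tg_0$ followed by $g_t$ is the required homotopy.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $m\geq2$. If every exact odd form on $M$ is $\Ch(g)$ for some $g\colon M\to U(n)$, then $n^2\geq2^{m-2}$. In particular $N(M)\geq2^{m/2-1}$.
\end{proposition}

\begin{proof}
Take coordinates centred at an interior point. Consider the forms $\eta=\sum_Jx_1f_J\,dx_J$, where $J$ runs over the $2^{m-2}$ even subsets of $\{2,\dots,m\}$ and the $f_J$ are polynomials of degree at most $s$. A cut-off extends their germs to $M$. The contraction of $d\eta$ with $\partial_1$ is $\sum_J\partial_1(x_1f_J)\,dx_J$, so the $s$-jet of $d\eta$ at the origin determines the $f_J$. The $s$-jets of exact odd forms therefore make up a vector space of dimension at least $2^{m-2}\binom{s+m}{m}$.

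The $s$-jet of $\Ch(g)$ lies in this space, and is a smooth function of the $(s+1)$-jet of $g$. Sard's theorem gives
\[
n^2\binom{s+1+m}{m}\geq2^{m-2}\binom{s+m}{m},
\]
and we let $s\to\infty$. The last assertion follows from $R\circ a=d$.
\end{proof}

\subsection{Decomposable forms}

\begin{definition}
An even form $\eta$ is \emph{realised in rank $n$} if there is a homotopy $g_t\colon M\to U(n)$ with $g_0=1$ and $\CS(g_t)=\eta$ modulo exact forms.
\end{definition}

In that case $a(\eta)=\Psi_n(g_1)$. A sum of forms is realised in the sum of their ranks. A function $f$ is realised in rank one by $g_t=e^{2\pi itf}$.

\begin{lemma}\label{lem:decomposable}
Let $k\geq1$, and let $f,u_1,\dots,u_{2k}$ be bounded functions on $M$. Then $f\,du_1\wedge\dots\wedge du_{2k}$ is realised in rank $2k(k+1)$.
\end{lemma}

\begin{proof}
We begin with a variant of the calculation in \cite[Theorem 3.5]{TWZ1}. Let $\Pi$ be a map to orthogonal projections, let $\vartheta$ be a real function, and put $g_t=\exp(it\vartheta\Pi)$. Then $g_t^{-1}\partial_tg_t=i\vartheta\Pi$ and
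\[
g_t^{-1}dg_t=it\,d\vartheta\,\Pi+Z,\qquad Z=(e^{it\vartheta}-1)\,g_t^{-1}d\Pi .
\]
The form $Z$ is off-diagonal with respect to $\Pi$, and $Z^2=-4\sin^2(t\vartheta/2)(d\Pi)^2$. A term of \eqref{eqn:cs} containing $d\vartheta$ once has an odd number of factors $Z$, and so has trace zero. Hence
\[
\CS(g_t)=\sum_{j\geq0}i\,c_j(-4)^j\Big(\int_0^\vartheta\sin^{2j}(\phi/2)\,d\phi\Big)\tr\big(\Pi(d\Pi)^{2j}\big).
\]

Choose $\delta>0$ so small that the functions $\mu_l=\frac1{k+1}+\delta u_{2l-1}$, for $1\leq l\leq k$, and $\mu_0=1-\sum_{l\geq1}\mu_l$ are positive. For $\tau\in\RR$ take $\Pi=vv^*$, where
\[
v=\big(\sqrt{\mu_0},\ \sqrt{\mu_1}\,e^{i\tau u_2/\delta},\ \dots,\ \sqrt{\mu_k}\,e^{i\tau u_{2k}/\delta}\big)\in\CC^{k+1}.
\]
Then $\Pi(d\Pi)^2=d(v^*dv)\,\Pi=i\tau\Omega\,\Pi$, where $\Omega=\sum_ldu_{2l-1}\wedge du_{2l}$. Thus the form
\begin{equation}\label{eqn:block}
\sum_{j=0}^kh_j(\vartheta)\,\tau^j\Omega^j,\qquad h_j(\vartheta)=\frac{4^j\,j!}{(2j)!\,(2\pi)^{j+1}}\int_0^\vartheta\sin^{2j}(\phi/2)\,d\phi,
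\end{equation}
is realised in rank $k+1$. Each $h_j$ is an odd function.

Take two monic polynomials of degree $k$ with real roots that differ by a non-zero constant. Call their roots $\tau_1,\dots,\tau_k$ and $\tau_1',\dots,\tau_k'$. By Newton's identities, $\sum_l\tau_l^j-\sum_l(\tau_l')^j$ vanishes for $j<k$ and equals some $b\neq0$ for $j=k$. Scaling the roots makes $|b|$ as large as we wish. Summing \eqref{eqn:block} over the pairs $(\tau_l,\vartheta)$ and $(\tau_l',-\vartheta)$ realises $b\,h_k(\vartheta)\Omega^k$ in rank $2k(k+1)$.

The function $h_k$ is a diffeomorphism near $\pi$, and $f$ is bounded. For large $|b|$ we can therefore solve $k!\,b\,(h_k(\vartheta)-h_k(\pi))=f$ for a smooth function $\vartheta$. Since $h_k(\pi)\Omega^k$ is exact, this proves the lemma.
\end{proof}

\section{Free maps}\label{S:free}

Block sums use few of the entries of a matrix. To approach the bound of Proposition \ref{prop:lower} we must use almost all of them, and this section supplies the necessary linear algebra.

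\subsection{Free tuples}
For endomorphisms $X_1,\dots,X_r$ of a complex vector space and a subset $J=\{j_1<\dots<j_k\}$ of $\{1,\dots,r\}$, write
\[
X_J=\sum_{\pi\in S_k}\sgn(\pi)\,X_{j_{\pi(1)}}\cdots X_{j_{\pi(k)}} .
\]

\begin{definition}
The tuple $(X_1,\dots,X_r)$ is \emph{free} if the $X_J$ with $|J|$ even and positive are linearly independent over $\CC$.
\end{definition}

If $\omega=\sum_jX_je^j$ is a matrix-valued $1$-form on an $r$-dimensional space, then $\omega^k=\sum_{|J|=k}X_Je^J$. Freeness is therefore a property of $\omega$, independent of the basis.

For a $\ZZ_2$-graded space $V=V_0\oplus V_1$, let $\fp(V)$ be the space of odd endomorphisms. Let $\Sigma_r(V)\subset\fp(V)^r$ be the set of tuples that are not free. It is a closed algebraic cone. We use two standard facts about such cones, with the convention that the empty set has infinite codimension.
\begin{itemize}
\item[(C1)] The codimension of a cone $\Sigma$ is at least the codimension of $\Sigma\cap L$ in $L$, for any linear subspace $L$. This holds because every component of $\Sigma$ meets $L$ at the origin.
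\item[(C2)] If cones $\Sigma_s$ are defined by homogeneous equations depending polynomially on $s\in\CC$, then $\dim\Sigma_s\leq\dim\Sigma_0$ for small $s$. This is semicontinuity of fibre dimension in a projective family.
\end{itemize}

\begin{lemma}\label{lem:clifford}
For all $r,c\geq1$ there is a graded space $V$ of dimension $c\,2^{\lceil r/2\rceil}$ with $\codim\Sigma_r(V)\geq c$.
\end{lemma}

\begin{proof}
Clifford generators acting on the graded spinor module of dimension $2^{\lceil r/2\rceil}$ form a free tuple, which gives the case $c=1$. In general take $c$ copies and apply (C1) to the block diagonal tuples. Such a tuple is free as soon as one of its blocks is free.
\end{proof}

We need to obtain a large codimension at almost no cost in dimension. The following combinatorial fact will keep the auxiliary spaces small.

\begin{lemma}\label{lem:code}
There is a family $\cD$ of $O(2^\ell/\ell)$ subsets of $\{1,\dots,\ell\}$ with the following property. Every non-empty $S\subset\{1,\dots,\ell\}$ has an element $e(S)$ such that $S^-:=S\setminus\{e(S)\}$ belongs to $\cD$.
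\end{lemma}

\begin{proof}
Let $b=\lceil\ell/2\rceil$ and $[b]=\{1,\dots,b\}$. The theorem of Cooper, Ellis and Kahng \cite{CEK} on asymmetric covering codes of radius one gives, after taking complements, a family $\mathcal C$ of $O(2^b/b)$ subsets of $[b]$ such that every other subset of $[b]$ can be brought into $\mathcal C$ by deleting one element.

Let $\cD$ consist of the $S$ with $S\cap[b]\in\mathcal C$ or $S\subset[b]$. It has the stated size. If $S\subset[b]$, any element serves as $e(S)$. Otherwise, delete an element outside $[b]$ when $S\cap[b]\in\mathcal C$, and use the property of $\mathcal C$ when $S\cap[b]\notin\mathcal C$.
\end{proof}

\begin{proposition}\label{prop:free}
For each $r\geq1$ there is a graded space $V$ with
\[
\dim V\leq\big(1+O(1/r)\big)\,2^{(r-1)/2}\qquad\text{and}\qquad\codim\Sigma_r(V)\geq10(r+1)^2,
\]
where the implied constant is absolute.
\end{proposition}

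\begin{proof}
Put $c=10(r+1)^2$. By Lemma \ref{lem:clifford} we may assume that $r$ is large. Write $r=2\ell+q$ with $|q-r/4|\leq1$. Divide the labels $1,\dots,r$ into sets $\mathsf A,\mathsf B,\mathsf C$ of sizes $\ell,\ell,q$, and call a set of labels \emph{mixed} if it meets all three. Let $t=\lceil2^{(q-1)/2}\rceil+1$, so that
\begin{equation}\label{eqn:t}
t^2-2^{q-1}\geq t\geq c .
\end{equation}

\medskip\noindent\textbf{The quiver:}
Apply Lemma \ref{lem:code} to $\mathsf A$ and $\mathsf B$, obtaining families $\cD_{\mathsf A}$ and $\cD_{\mathsf B}$. Both contain the empty set. We form a directed graph with a \emph{source} for each non-empty $S\subset\mathsf A$, a \emph{sink} for each non-empty $T\subset\mathsf B$, and \emph{inner} vertices $v_S$ and $w_T$ for $S\in\cD_{\mathsf A}$ and $T\in\cD_{\mathsf B}$. Its labelled arrows are as follows.
\begin{itemize}
\item For non-empty $S\subset\mathsf A$, an arrow labelled $e(S)$ runs from the source $S$ to $v_{S^-}$. If $S\in\cD_{\mathsf A}$, another with the same label runs from $v_S$ to $v_{S^-}$.
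\item For non-empty $T\subset\mathsf B$, an arrow labelled $e(T)$ runs from $w_{T^-}$ to the sink $T$. If $T\in\cD_{\mathsf B}$, another with the same label runs from $w_{T^-}$ to $w_T$.
\item For non-empty $Z\subset\mathsf C$, a chain of $|Z|$ arrows, labelled by the elements of $Z$, runs from $v_\emptyset$ to $w_\emptyset$ through $|Z|-1$ new inner vertices.
\end{itemize}
A path from a source to a sink is determined by a triple $(S,Z,T)$, and it carries each label of $S\cup Z\cup T$ once. Thus each mixed set labels exactly one such path.

Attach $\CC^t$ to each source and sink, and $\CC^{2t}$ to each inner vertex. Let $L$ be the vector space of all assignments of linear maps to the arrows. For mixed $J$, let $Y_J$ be the composite along the path labelled by $J$.

\medskip\noindent\textbf{Independence of paths:}
Fix $S$ and $T$. Let $\mathcal Z$ be the family of non-empty $Z\subset \mathsf C$ for which $|S|+|Z|+|T|$ is even, so that $|\mathcal Z|\leq2^{q-1}$. We claim that the $t\times t$ matrices $Y_{S\cup Z\cup T}$, $Z\in\mathcal Z$, are independent outside a subset of $L$ of codimension at least $c$.

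Write $Y_{S\cup Z\cup T}=PU_ZQ_Z$, where $U_Z$ is the last arrow of the chain $Z$. If $Q_Z\colon\CC^t\to\CC^{2t}$ is not injective, there is a first arrow at which injectivity is lost. Given the earlier arrows, this says that an arbitrary $2t\times t$ matrix has rank less than $t$, a condition of codimension $t+1$. Dually, $P$ is onto outside codimension $t+1$.

Neither $P$ nor any $Q_Z$ involves the last arrow of a chain. When $P$ is onto and all the $Q_Z$ are injective, the linear map $(U_Z)_{Z\in\mathcal Z}\mapsto(PU_ZQ_Z)_{Z\in\mathcal Z}$ is onto. The dependent families of $|\mathcal Z|$ matrices have codimension $t^2-|\mathcal Z|+1$. The claim now follows from \eqref{eqn:t}.

\medskip\noindent\textbf{The odd endomorphisms:}
The sum of the source spaces and the sum of the sink spaces both have dimension $(2^\ell-1)t$. Identify them with a single space $W$, and let $E$ be the sum of the inner spaces. Different pairs $(S,T)$ give different blocks of $\mathrm{End}(W)$. Hence the $Y_J$, for all even mixed $J$, are independent in $\mathrm{End}(W)$ outside codimension $c$.

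The arrows labelled $j$ give maps $\alpha_j\colon W\to E$, $\beta_j\colon E\to E$ and $\gamma_j\colon E\to W$. Let $V'$ have even part $W\oplus E$ and odd part $E$. For $s\in\CC$ define $X_j\in\fp(V')$ by
\[
X_j(w,e;e')=(s\gamma_je',\ \beta_je';\ \alpha_jw+\beta_je).
\]
For even $k\geq 2$, the $W\to W$ block of $X_{j_1}\cdots X_{j_k}$ is
\[
s\,\gamma_{j_1}\beta_{j_2}\cdots\beta_{j_{k-1}}\alpha_{j_k}+O(s^2).
\]
For even mixed $J$, the $W\to W$ block of $s^{-1}X_J$ is therefore a polynomial in $s$ with constant term $\pm Y_J$. It is also homogeneous on $L$. By (C2) we can fix $s\neq0$ so that these $X_J$ are independent outside a subset of $L$ of codimension at least $c$. This choice embeds $L$ linearly in $\fp(V')^r$.

\medskip\noindent\textbf{The remaining sets:}
For each $\mathsf X\in\{\mathsf A,\mathsf B,\mathsf C\}$, let $V_{\mathsf X}$ be the space given by Lemma \ref{lem:clifford} for the $r-|\mathsf X|$ labels outside $\mathsf X$. Put
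\[
V=V'\oplus V_{\mathsf A}\oplus V_{\mathsf B}\oplus V_{\mathsf C}.
\]
Consider the linear space of block diagonal tuples that lie in $L$ on $V'$ and have $X_j=0$ on $V_{\mathsf X}$ for $j\in\mathsf X$. Outside codimension $c$, the even mixed $X_J$ are independent on $V'$ and each tuple $(X_j)_{j\notin\mathsf X}$ is free on $V_{\mathsf X}$.

Such a tuple is free. Indeed, restricting a relation $\sum\lambda_JX_J=0$ to $V_{\mathsf X}$ shows that $\lambda_J=0$ whenever $J$ misses $\mathsf X$. Only mixed sets remain, and restriction to $V'$ removes those. By (C1), $\codim\Sigma_r(V)\geq c$.

Finally, we have
\begin{align*}
\dim W&\leq2^\ell t\leq2^{(r-1)/2}+O(2^{3r/8}),\\
\dim E&\leq2t\big(|\cD_{\mathsf A}|+|\cD_{\mathsf B}|+q2^q\big)=O(2^{r/2}/r)+O(r2^{3r/8}),
\end{align*}
and $\dim V_{\mathsf X}=O(r^22^{3r/8})$. These give the bound on $\dim V$.
\end{proof}

\subsection{A periodic free map}
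The large codimension allows one map to be free along all subspaces of dimension $m-1$ at once.

\begin{corollary}\label{cor:G}
Let $m\geq2$ and $D=8m+4$. For some $n_0\leq(1+O(1/m))\,2^{m/2-1}$ there is a $\ZZ^D$-periodic map $G\colon\RR^D\to U(n_0)$ such that $G^2=1$ and, at every point, $G^{-1}dG$ is free on every subspace of $\RR^D$ of dimension $m-1$.
\end{corollary}

\begin{proof}
Take $V$ from Proposition \ref{prop:free} with $r=m-1$, and let $n_0=\dim V$. Choose an inner product with $V_0\perp V_1$, and let $\Gr\subset U(n_0)$ be the conjugacy class of the grading operator. For $g\in\Gr$, the space $g^{-1}T_g\Gr$ consists of the skew-Hermitian matrices anticommuting with $g$. It is conjugate to a real form of $\fp(V)$, so its non-free $r$-tuples have real codimension at least $10m^2$.

The $r$-planes in $\RR^D$ form a manifold of dimension $r(D-r)$. The $1$-jets of maps $\RR^D/\ZZ^D\to\Gr$ that fail to be free on some $r$-plane therefore form a semialgebraic set of codimension at least $10m^2-r(D-r)>D$. By Thom's transversality theorem, the $1$-jet of a generic map misses every stratum of this set.
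\end{proof}

\section{The action of forms}\label{S:forms}

In this section we realise an arbitrary even form in rank $n_0+O(m^4)$. Most of the form is produced by perturbing a rescaled copy of $G$, and the remainder is a short sum of decomposable forms. Until Proposition \ref{prop:realise}, we assume that $M$ has no boundary and that $m\geq2$. We fix a section $\eta$ of
\[
\Lambda^+=\bigoplus_{k\geq1}\Lambda^{2k}T^*M .
\]

\subsection{Rescaling}
The first lemma lets us treat all manifolds alike. For compact $M$ any embedding would do.

\begin{lemma}\label{lem:immersion}
There is a bounded immersion $\imath\colon M\to\RR^D$ whose induced metric is complete, and for which the second fundamental form, the form $\eta$, and their first five covariant derivatives are bounded.
\end{lemma}

\begin{proof}
Embed $M$ as a closed submanifold of $\RR^{2m+1}$. Let $(\psi_\nu)$ be a partition of unity on $\RR^{2m+1}$ by integer translates of one compactly supported function. Put $\lambda=\sum_\nu\lambda_\nu\psi_\nu$ with constants $0<\lambda_\nu\leq1$. Every derivative of $\lambda$ is bounded. Choose the $\lambda_\nu$ so small that, for each $p\in M$, the tensors listed in the statement have norm at most one at $p$ after $\RR^{2m+1}$ is dilated by $1/\lambda(p)$. This is possible because the dilation multiplies the norm of each homogeneous component by a positive power of $\lambda(p)$.

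Let $\phi$ be a function supported in $(-1,1)$ and equal to $1$ near $[-\frac12,\frac12]$. Define $\imath=(\imath_0,\imath_1)\colon\RR^{2m+1}\to\CC^{2m+1}\oplus\CC^{2m+1}=\RR^D$ by
\[
\imath_e(p)=\sum_{j\equiv e\bmod2}\phi\big(j+\log_2\lambda(p)\big)\,\big(\exp(i2^jp_1),\dots,\exp(i2^jp_{2m+1})\big).
\]
Each sum has at most one non-zero term at $p$, and for that term $\frac12<2^j\lambda(p)<2$. In the dilated coordinates, the derivatives of $\log\lambda$ at $p$ are bounded independently of $p$, and hence so are those of $\imath$. One of the cut-offs equals $1$ near $p$, so $|d\imath(v)|\geq\frac12|v|$ in these coordinates.

The restriction of $\imath$ to $M$ therefore satisfies the stated bounds. It is complete because it multiplies Euclidean lengths by at least $\frac12$.
\end{proof}

For small $\eps>0$ put $y=\eps^{-2}\imath$, and give $M$ the metric induced by $y$. Each point has a neighbourhood that is a graph over a ball in its tangent plane. As $\eps\to0$, the radius of this ball tends to infinity and the graphing function tends to zero in $C^5_{loc}$, uniformly in the point. Fix $0<\alpha<1$. We define the norms of $C^{j,\alpha}$ by taking the supremum over the unit balls of these charts. \emph{Uniform} will mean independent of the point and of small $\eps$.

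Define $g=G(\eps y)\colon M\to U(n_0)$. Then
\[
g^{-1}dg=\eps\omega,\qquad\omega=\sum_{\nu=1}^D(G^{-1}\partial_\nu G)(\eps y)\,dy_\nu .
\]
For each non-empty even subset $J\subset\{1,\dots,D\}$, fix a non-zero function $\chi_J$ on $\RR$ of period one, in such a way that the supports are pairwise disjoint. Define forms $\sigma_1,\dots,\sigma_D$ and a bundle map $A\colon M\times\mathfrak u(n_0)\to\Lambda^+$ by
\[
\sigma_\nu=\sum_J\chi_J(y_\nu)\,dy_J,\qquad Ax=\sum_{k\geq1}c_k\tr(x\,\omega^{2k}).
\]
The factors $c_k$ make $Ax$ real. The coefficients of $\omega$, $\sigma_\nu$ and $A$ are uniformly bounded in $C^4$.

Write $A^*$ for the pointwise adjoint, and $\iota_\zeta$ for contraction with a vector $\zeta$. Freeness is used only through the following implication, valid for $\zeta\neq0$ and $w\in\Lambda^+$:
\begin{equation}\label{eqn:injective}
\iota_\zeta w=0\ \text{ and }\ A^*w=0\quad\Longrightarrow\quad w=0 .
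\end{equation}
To see this, expand $w=\sum w_Je^J$ in an orthonormal basis of $\zeta^\perp$, and let $X_j=\omega(e_j)$. The condition $A^*w=0$ says that $\sum_Jc_{|J|/2}\,w_JX_J$ has zero trace against all of $\mathfrak u(n_0)$. This matrix is then zero, and $w=0$ by Corollary \ref{cor:G}.

\subsection{The linear equation}
Define non-negative symmetric endomorphisms of $\Lambda^+$ by
\[
Bw=AA^*w+\sum_\nu\langle\sigma_\nu,w\rangle\,\sigma_\nu,\qquad B_\tau=(1-\tau)B+\tau\,\mathrm{id}\quad(0\leq\tau\leq1).
\]
We consider the second order operators
\[
P_\tau=(1+d^*d)B_\tau+dd^*=(1+d^*d)(B_\tau+dd^*).
\]
We wish to invert $P_0$. The parameter $\tau$ joins it to $P_1=1+\Delta$.

These operators are elliptic. The symbol of $P_\tau$ at a unit covector $\zeta$ is $\Pi B_\tau+(1-\Pi)$, where $\Pi$ is the orthogonal projection onto $\ker\iota_\zeta$. An element $w$ of its kernel has $\iota_\zeta w=0$ and $\langle B_\tau w,w\rangle=0$, so it vanishes by \eqref{eqn:injective}. The symbol depends continuously on $\tau$, on $\zeta$, on the tangent plane, and on the classes of $y$ and $\eps y$ modulo $\ZZ^D$. These range over a compact set, so the ellipticity is uniform. The interior Schauder estimates for elliptic systems \cite{DN} give a uniform constant $C_1$ with
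\begin{equation}\label{eqn:schauder}
\|\kappa\|_{C^{2,\alpha}}\leq C_1\big(\|P_\tau\kappa\|_{C^{0,\alpha}}+\|\kappa\|_{C^0}\big).
\end{equation}

To remove the last term we examine the limits of $P_\tau$ as $\eps\to0$. Given an $m$-dimensional subspace $H\subset\RR^D$ and points $z,b\in\RR^D$, the \emph{model operator} on $H$ is defined by the same formulae, using the flat metric and the forms
\[
\omega=(G^{-1}dG)_z|_H,\qquad\sigma_\nu=\sum_J\chi_J(b_\nu+y_\nu)\,dy_J|_H .
\]
For a model operator $A$ is constant, and \eqref{eqn:injective} still holds.

\begin{lemma}\label{lem:liouville}
If $P_\tau$ is a model operator and $\kappa\in C^{2,\alpha}$ is a bounded solution of $P_\tau\kappa=0$, then $\kappa=0$.
\end{lemma}

\begin{proof}
All norms in this proof are $L^2$ norms on $H$. For a Schwartz section $v$ put $Q_\tau(v)=\int\langle B_\tau v,v\rangle+\|d^*v\|^2$. We first show that
\begin{equation}\label{eqn:gap}
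Q_\tau(v)\geq c\,\|v\|^2
\end{equation}
for some $c>0$. Since $Q_\tau(v)\geq(1-\tau)Q_0(v)+\tau\|v\|^2$, we may take $\tau=0$.

By \eqref{eqn:injective}, the quadratic forms $|A^*w|^2+|\iota_\zeta w|^2$ are uniformly positive for unit vectors $\zeta$. Plancherel's theorem then gives
\[
\int\min(1,|\zeta|^2)\,|\hat v(\zeta)|^2\,d\zeta\lesssim Q_0(v).
\]
Write $v=v'+v''$, where $v'$ is the part with frequencies $|\zeta|\leq1$. Then $\|v''\|^2+\|\nabla v'\|^2\lesssim Q_0(v)$, and it remains to bound $\|v'\|$.

Choose $\nu$ with $dy_\nu|_H\neq0$. Apply the Poincar\'e inequality on each period along the lines parallel to the gradient of $y_\nu$. For functions $u$ with one derivative in $L^2$, this gives
\[
\|u\|^2\lesssim\|\chi_J(b_\nu+y_\nu)u\|^2+\|\nabla u\|^2 .
\]
Take $u=\langle dy_J,v'\rangle$ and sum over $J$. The forms $dy_J|_H$ span $\Lambda^+$ and the $\chi_J$ have disjoint supports, so
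\[
\|v'\|^2\lesssim\|\langle\sigma_\nu,v'\rangle\|^2+\|\nabla v'\|^2\lesssim\|\langle\sigma_\nu,v\rangle\|^2+\|v''\|^2+\|\nabla v'\|^2\lesssim Q_0(v).
\]
This proves \eqref{eqn:gap}.

By the Schauder estimates, $\kappa$ is smooth with all derivatives bounded. Applying $1+dd^*$ to $P_\tau\kappa=0$ gives $(1+\Delta)(B_\tau+dd^*)\kappa=0$. The operator $1+\Delta$ is injective on tempered distributions, so $(B_\tau+dd^*)\kappa=0$. Pair this equation with $\psi^2\kappa$, where $\psi=\exp(-\delta\sqrt{1+|y|^2})$. Using $d^*(\psi\kappa)=\psi\,d^*\kappa-\iota_{\nabla\psi}\kappa$, we obtain
\[
Q_\tau(\psi\kappa)=\|\iota_{\nabla\psi}\kappa\|^2\leq\delta^2\|\psi\kappa\|^2 .
\]
For $0<\delta<\sqrt c$, this and \eqref{eqn:gap} force $\kappa=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
For small $\eps$, the operator $P_0\colon C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and its inverse is uniformly bounded.
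\end{proposition}

\begin{proof}
We claim that $\|\kappa\|_{C^{2,\alpha}}\leq C_2\|P_\tau\kappa\|_{C^{0,\alpha}}$, with $C_2$ independent of $\tau$ and of small $\eps$. If not, there are sequences $\eps_j\to0$, $\tau_j$ and $\kappa_j$ with $\|\kappa_j\|_{C^{2,\alpha}}=1$ and $\|P_{\tau_j}\kappa_j\|_{C^{0,\alpha}}\to0$. By \eqref{eqn:schauder} there are points $p_j$ at which $|\kappa_j|$ is bounded away from zero.

Pass to a subsequence along which $\tau_j$, the tangent planes at $p_j$, and the classes of $y(p_j)$ and $\eps_jy(p_j)$ modulo $\ZZ^D$ all converge. In the graph charts centred at $p_j$, the operators converge on compact sets to a model operator. A further subsequence of the $\kappa_j$ converges in $C^2_{loc}$ to a non-zero bounded $C^{2,\alpha}$ element of its kernel. This contradicts Lemma \ref{lem:liouville} and proves the claim.

By the method of continuity, it now suffices to show that $1+\Delta$ is onto. For small $\eps$ the Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+\mathcal R$ with $|\mathcal R|\leq\frac12$. Solve $(1+\Delta)\kappa=f$ with zero boundary values on each member of an exhaustion of $M$ by smooth compact domains. The maximum principle gives $\sup|\kappa|\leq2\sup|f|$. By the interior estimates, a subsequence converges to a solution in $C^{2,\alpha}$.
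\end{proof}

\subsection{The nonlinear equation}
For $x\colon M\to\mathfrak u(n_0)$, consider the homotopy $g_t=g\exp(t\eps x)$. We have $g_t^{-1}\partial_tg_t=\eps x$ and $g_t^{-1}dg_t=\eps\omega_t$, where
\[
\omega_t=e^{-t\eps x}\,\omega\,e^{t\eps x}+\int_0^te^{-s\eps x}\,(dx)\,e^{s\eps x}\,ds .
\]
For $k\geq1$, the degree $2k$ part of $\CS(g_t)$ is $\eps^{2k+1}$ times that of
\[
F(x)=\sum_{k\geq1}c_k\int_0^1\tr(x\,\omega_t^{2k})\,dt .
\]
The identity $d\CS(g_t)=\Ch(g_1)-\Ch(g_0)$ becomes
\begin{equation}\label{eqn:dF}
dF(x)=\sum_{k\geq1}\frac{c_k}{2k+1}\tr\big(\omega_1^{2k+1}-\omega^{2k+1}\big).
\end{equation}
Thus $dF(x)$, like $F(x)$, involves only first derivatives of $x$. Both are smooth functions of $(\eps,\omega,x,dx)$, including at $\eps=0$. This is why no derivatives are lost below. We also note that $F(0)=0$ and that the linearisation of $F$ at $0$ is $A$.

Put $\eta'=\sum_{k\geq1}\eps^{-(2k+1)}\eta_{2k}$, where the subscript denotes the degree. In the metric induced by $y=\eps^{-2}\imath$, the form $\eta_{2k}$ has $C^{2,\alpha}$ norm $O(\eps^{4k})$. Hence $\|\eta'\|_{C^{2,\alpha}}=O(\eps)$.

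\begin{proposition}\label{prop:nonlinear}
For small $\eps$ there are a smooth map $x\colon M\to\mathfrak u(n_0)$ and bounded smooth functions $f_1,\dots,f_D$ such that
\[
F(x)+\sum_\nu f_\nu\sigma_\nu=\eta'\mod\mathrm{exact}.
\]
\end{proposition}

\begin{proof}
For sections $\kappa$ of $\Lambda^+$ define
\[
\mathcal P(\kappa)=(1+d^*d)\Big(F(A^*\kappa)+\sum_\nu\langle\sigma_\nu,\kappa\rangle\sigma_\nu\Big)+dd^*\kappa .
\]
By \eqref{eqn:dF}, this is a quasilinear operator of second order. It defines a smooth map $C^{2,\alpha}\to C^{0,\alpha}$ whose second derivative is uniformly bounded on the unit ball. It sends $0$ to $0$, and its derivative there is $P_0$. By Proposition \ref{prop:linear}, the map
\[
\kappa\longmapsto\kappa-P_0^{-1}\big(\mathcal P(\kappa)-(1+d^*d)\eta'\big)
\]
moves the origin by $O(\eps)$ and has derivative $O(\|\kappa\|_{C^{2,\alpha}})$. For small $\eps$ it is therefore a contraction of a ball of radius $O(\eps)$. Its fixed point satisfies $\mathcal P(\kappa)=(1+d^*d)\eta'$.

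The symbol of the linearisation of $\mathcal P$ at $\kappa$ differs from that of $P_0$ by $O(\eps)$, so the system is elliptic at $\kappa$. A $C^{2,\alpha}$ solution of a smooth second order elliptic system is smooth \cite{DN}, so $\kappa$ is smooth.

Put $x=A^*\kappa$ and $f_\nu=\langle\sigma_\nu,\kappa\rangle$, and consider the bounded smooth form
\[
\rho=F(x)+\sum_\nu f_\nu\sigma_\nu+dd^*\kappa-\eta' .
\]
It satisfies $(1+d^*d)\rho=0$, and hence $(1+\Delta)\rho=0$. By the interior estimates it lies in $C^{2,\alpha}$. The estimate in the proof of Proposition \ref{prop:linear}, with $\tau=1$, gives $\rho=0$.
\end{proof}

\subsection{The stable range}
We can now combine the perturbation with the small blocks of Section \ref{S:twz}.

\begin{proposition}\label{prop:realise}
On any manifold of dimension $m\geq2$, every even form is realised in rank $n_0+O(m^4)$, where the implied constant is absolute.
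\end{proposition}

\begin{proof}
A manifold with corners embeds as a closed subset of a manifold of the same dimension without boundary, and forms extend. We may therefore assume that $M$ has no boundary. Functions are realised in rank one, so we may ignore components of degree zero. Let $\eta$ be the part of positive degree of the given form, and choose $\eps$, $x$ and $f_\nu$ as in Proposition \ref{prop:nonlinear}.

We concatenate three homotopies in $U(n_0)$. The first is a path of constant maps from $1$ to $G(0)$, which contributes only in degree zero. The second is $h_t=G(t\eps y)$. Since $h_t^2=1$, both $h_t^{-1}\partial_th_t$ and $h_t^{-1}dh_t$ anticommute with $h_t$. Every trace in \eqref{eqn:cs} contains an odd number of these factors, so $\CS(h_t)=0$. The third is $g\exp(t\eps x)$. In positive degrees, the concatenation realises
\[
\eta-\sum_{\nu=1}^D\ \sum_{1\leq k\leq m/2}\eps^{2k+1}f_\nu\,(\sigma_\nu)_{2k}.
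\]

Each term of the double sum is decomposable. Indeed, choose periodic functions $\tilde\chi_J$ with disjoint supports such that $\tilde\chi_J=1$ near the support of $\chi_J$. Writing $J=\{j_1<\dots<j_{2k}\}$, we have
\[
(\sigma_\nu)_{2k}=\Big(\sum_{|J|=2k}\chi_J(y_\nu)\Big)\,du_1\wedge\dots\wedge du_{2k},\qquad u_l=\sum_{|J|=2k}\tilde\chi_J(y_\nu)\,y_{j_l}.
\]
The $u_l$ are bounded because $\imath$ is. By Lemma \ref{lem:decomposable}, each of the $O(m^2)$ terms is realised in rank $O(m^2)$. Adding these blocks completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every manifold $M$ of dimension $m\geq2$, the map $\Psi_n\colon\mathcal L_n(M)\to\hK^{-1}(M)$ is
\begin{enumerate}
\item bijective if $n\geq(1+C/m)\,2^{m/2-1}$, and
\item not onto if $n<2^{m/2-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Proposition \ref{prop:lower}. For (1), let $\xi\in\hK^{-1}(M)$. By (T1), the class $I(\xi)$ is represented by a map $h\colon M\to U(\lceil m/2\rceil)$. By \eqref{eqn:exact}, $\xi-\Psi_{\lceil m/2\rceil}(h)=a(\eta)$ for some even form $\eta$. If $g_t$ realises $\eta$ as in Proposition \ref{prop:realise}, then $\xi$ is represented by $h\oplus g_1$. By Corollary \ref{cor:G}, the rank of this map is
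\[
\lceil m/2\rceil+n_0+O(m^4)\leq\big(1+O(1/m)\big)\,2^{m/2-1}.
\]
Adding an identity block gives a representative in every larger rank. After increasing $C$, the hypothesis of (1) also implies $2n>m$, and injectivity follows from Proposition \ref{prop:injective}.
\end{proof}

The theorem has a consequence that does not mention differential $K$-theory.

\begin{corollary}
Let $m\geq 2$ and $n\geq(1+C/m)\,2^{m/2-1}$. Let $g_0\colon M\to U(n)$ be a map, and let $\beta$ be a closed odd form cohomologous to $\Ch(g_0)$. Then $g_0$ is homotopic to a map $g$ with $\Ch(g)=\beta$. If $n<2^{m/2-1}$, this fails on every $M$, already for $g_0=1$.
\end{corollary}

\begin{proof}
Write $\beta=\Ch(g_0)+d\eta$, and choose $g$ with $\Psi_n(g)=\Psi_n(g_0)+a(\eta)$. Applying $R$ gives $\Ch(g)=\beta$, while applying $I$ and (T1) gives the homotopy. The last statement is Proposition \ref{prop:lower}.
\end{proof}

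\begin{remark}\label{rem:exact}
The exact value of $N(M)$ remains open. It is not always $\lceil2^{m/2-1}\rceil$. Every map $S^2\to U(1)$ has class $a(f)$ for a function $f$, so no such map represents $a(v/2)$ when $v$ is an area form of integral one. Hence $N(S^2)\geq2$. In our upper bound, the relative error $O(1/m)$ comes from the vertices $v_S$ and $w_T$ of the quiver in Proposition \ref{prop:free}. All other contributions to it are exponentially small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bu} U. Bunke, \emph{Differential cohomology}, arXiv:1208.3961.

\bibitem{BS} U. Bunke and T. Schick, \emph{Uniqueness of smooth extensions of generalized cohomology theories}, J. Topol. \textbf{3} (2010), 110--156.

\bibitem{CEK} J. N. Cooper, R. B. Ellis and A. B. Kahng, \emph{Asymmetric binary covering codes}, J. Combin. Theory Ser. A \textbf{100} (2002), 232--249.

\bibitem{Da1} M. Datta, \emph{Connections with prescribed first Pontrjagin form}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3813--3824.

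\bibitem{Da2} M. Datta, \emph{Universal property of Chern character forms of the canonical connection}, Geom. Funct. Anal. \textbf{14} (2004).

\bibitem{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 503--538.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Gu} M. G\"unther, \emph{On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{7} (1989), 69--77.

\bibitem{HMSV} P. Hekmati, M. K. Murray, V. S. Schlegel and R. F. Vozzo, \emph{A geometric model for odd differential $K$-theory}, Differential Geom. Appl. \textbf{40} (2015), 123--158; arXiv:1309.2834.

\bibitem{HS} M. J. Hopkins and I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

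\bibitem{Le} H.-V. L\^e, \emph{Universal spaces for manifolds equipped with a closed integral $k$-form}, arXiv:0805.0345.

\bibitem{PT} V. P. Pingali and L. A. Takhtajan, \emph{On Bott--Chern forms and their applications}, Math. Ann. \textbf{360} (2014), 519--546.

\bibitem{Sch} E. Schlarmann, \emph{Smooth classifying spaces for differential $K$-theory}, arXiv:1905.03059.

\bibitem{SS} J. Simons and D. Sullivan, \emph{Structured vector bundles define differential $K$-theory}, Quanta of Maths, Clay Math. Proc. \textbf{11} (2010), 579--599.

\bibitem{TWZ1} T. Tradler, S. O. Wilson and M. Zeinalian, \emph{An elementary differential extension of odd $K$-theory}, J. K-Theory \textbf{12} (2013), 331--361; arXiv:1211.4477.

\bibitem{TWZ2} T. Tradler, S. O. Wilson and M. Zeinalian, \emph{Differential $K$-theory as equivalence classes of maps to Grassmannians and unitary groups}, New York J. Math. \textbf{22} (2016), 527--581; arXiv:1507.01770.

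\end{thebibliography}

\end{document}
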